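\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\Si}{\Sigma}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\na}{\nabla}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\sig}{\operatorname{sig}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\tr}{{\mathsf T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Signature and slice genus of almost classical knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short homological proof of the theorems of Boden, Chrisman, and Gaudreau that the $\om$-signatures and directed Alexander polynomials of an almost classical knot obstruct topological sliceness. The proof constructs no Seifert hypersurface, and so it needs neither a triangulation nor topological transversality.

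Their main theorem also asserts that the signatures of $K\subset\Si\times I$ are bounded by twice the genus of any slice surface. We show that this assertion is false: there are knots of slice genus one with arbitrarily large signature. We prove the bound when the slice surface is homologous to the Seifert surface, and we prove it for all slice surfaces after adding the genus of $\Si$ as a correction term. The coefficient of this term is optimal, and for classical knots the term vanishes.
\end{abstract}

\maketitle

\section*{Introduction}
The oldest obstructions to slicing a knot in $S^3$ come from its Seifert matrix. They include the factorization of the Alexander polynomial found by Fox and Milnor \cite{FM66} and the signature bounds of Murasugi and Tristram \cite{Mu65,Tr69}. Both follow from a single fact: if a knot bounds a surface of genus $k$ in $D^4$, then the Seifert form of any genus $g$ Seifert surface vanishes on a subspace of dimension at least $g-k$. This is due to Levine for $k=0$ and to Taylor in general \cite{Le69,Ta79}.

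A virtual knot is represented by a knot $K$ in a thickened surface $\Si\times I$. Following Turaev \cite{Tu08}, its slice surfaces are the surfaces $S\subset W\times I$ with boundary $K$, where $W$ ranges over oriented $3$-manifolds with boundary $\Si$. The knot is \emph{almost classical} if $K$ can be chosen to bound a Seifert surface $F\subset\Si\times I$. In that case, Boden, Chrisman, and Gaudreau define $\om$-signatures $\widehat\si^\pm_\om(K,F)$ and directed Alexander polynomials $\na^\pm_{K,F}(t)$. Their main theorem \cite[Theorem 2.5]{BCG20} states that
\begin{equation}\label{eq:bound}
|\widehat\si^\pm_\om(K,F)|\le 2g(S)
\end{equation}
for every locally flat slice surface $S$ and every unit complex number $\om\ne1$ with $\na^\pm_{K,F}(\om)\neq0$, so that these signatures vanish when $K$ is topologically slice. A companion result \cite[Theorem 2.8]{BCG20} gives a Fox--Milnor condition on $\na^\pm_{K,F}$.

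Our aim is a simpler proof of these results. It cannot cover the statement exactly as given, because \emph{inequality \eqref{eq:bound} is false in general}. In Theorem \ref{thm:example}, we construct for each $h\ge1$ a smooth example with $g(S)=1$, $\na^\pm_{K,F}(-1)\ne0$, and $|\widehat\si^\pm_{-1}(K,F)|=g(\Si)=2h$. The source of the trouble is \cite[Lemma 2.4]{BCG20}, according to which $F\cup S$ bounds a $3$-manifold in $W\times I$. This surface need not be null-homologous.

What we prove is the following. The two slice obstructions hold as stated, with no extra hypothesis. Inequality \eqref{eq:bound} holds whenever $F\cup S$ is null-homologous, hence whenever the $3$-manifold used in \cite{BCG20} exists. For an arbitrary slice surface, one has
\[
|\widehat\si^\pm_\om(K,F)|\le 2g(S)+g(\Si),
\]
which is \eqref{eq:bound} when $\Si=S^2$, and which our examples attain to within $2$. These statements are Theorems \ref{thm:main} and \ref{thm:FM}.

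The proof in \cite{BCG20} follows the classical pattern of \cite[Chapter 8]{Li97}. One maps the exterior of $S$ to a circle, arranges that a point preimage is a bicollared $3$-manifold, finds surfaces in that $3$-manifold, and pushes them off. The exterior of a locally flat surface comes with no smooth structure or triangulation, so the second step calls for topological transversality in dimension four \cite[\S9.5]{FQ90}. We keep the map to the circle, but use the preimages of \emph{open arcs}, which are open sets for any continuous map. Each of them kills a subspace of $H_1(F;\QQ)$ of dimension at least $g(F)-g(S)$. Take an arc for which this subspace is smallest. Two disjoint subarcs must then kill the same subspace, and so the Seifert forms vanish on it. Beyond elementary algebraic topology, the only input is the normal bundle of $S$, which is also used in \cite{BCG20}.

The closest later work is that of Boden and Karimi \cite[\S\S2--3]{BK21}. They bound the Gordon--Litherland signature under the hypothesis that $F\cup S$ is null-homologous mod $2$, again by constructing a $3$-manifold, and they point out the difficulty of removing this hypothesis when $g(S)>0$. For disks they pass to a double cover of $W$ and attach a handlebody. Lemma \ref{lem:disk} below is a variant of that idea, and the lifting of virtual slice disks to covers appears earlier in \cite{Tu08,BN17}. Chrisman and Mukherjee \cite{CM21} make the existence of the $3$-manifold part of their definition of concordance of Seifert surfaces. Our dimension count is the familiar cup product argument of Thom \cite{Th52}. We have not seen the minimal arc argument, the correction term, or the counterexamples in the literature.

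The paper is laid out as follows. Section \ref{sec:prelim} fixes the definitions. Section \ref{sec:main} proves the slice obstructions and genus bounds, and Section \ref{sec:example} constructs the counterexamples. Section \ref{sec:app} discusses the consequences for the applications in \cite{BCG20}.

\smallskip
Notation: We write $I=[0,1]$, and $g(\,\cdot\,)$ is the genus of a surface. Homology is singular, with integer coefficients unless others are shown. Results of \cite{BCG20} are numbered as in the arXiv version.

\section{Preliminaries}\label{sec:prelim}
In this section, we set up the surfaces and invariants that appear in the main theorems.

\subsection{Seifert surfaces and slice surfaces}\label{subsec:surfaces}
Let $\Si$ be a closed connected oriented surface and $K$ a smooth oriented knot in the interior of $\Si\times I$. A \emph{Seifert surface} for $K$ is a smooth compact connected oriented surface $F$ in the interior of $\Si\times I$ with $\partial F=K$. A \emph{slice surface} is a compact connected oriented surface $S$ with $\partial S=K$, properly and locally flatly embedded in $W\times I$ for some compact connected oriented $3$-manifold $W$ with $\partial W=\Si$. The knot is \emph{topologically slice} if it has a slice surface which is a disk. The \emph{difference class} of $F$ and $S$ is
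\[
d(F,S)=[F\cup -S]\in H_2(W\times I)=H_2(W).
\]

We will twice form a band sum. Suppose a two-component oriented link bounds oriented surfaces $F_*\subset\Si\times I$ and $S_*\subset W\times I$ without closed components. Join the two link components by a band $\beta\subset\Si\times I$ which respects orientations and meets $F_*$ only at its ends. The resulting knot has Seifert surface $F_*\cup\beta$. Adding a collar to $W$ and placing the saddle cobordism along $\beta$ over this collar, we obtain a slice surface homeomorphic to $S_*\cup\beta$. The two copies of $\beta$ cancel in the difference class, which is therefore $[F_*\cup-S_*]$.

\subsection{Linking numbers}
For disjoint $1$-cycles $a,b$ in the interior of $\Si\times I$, set $\lk(a,b)=a\cdot C$, where $C$ is a $2$-chain in $\Si\times I$ such that $\partial C-b$ lies in $\Si\times\{1\}$. For curves, this is the signed number of crossings of $a$ over $b$. The definition extends to rational cycles. If $p\colon\Si\times I\to\Si$ is the projection, then
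\begin{equation}\label{eq:lk}
\lk(a,b)-\lk(b,a)=p_*b\cdot p_*a;
\end{equation}
see \cite{CT07} and \cite[\S2.1]{BCG20}. In particular, if $a$ lies entirely above $b$, then $\lk(b,a)=0$ and $\lk(a,b)=p_*b\cdot p_*a$.

\subsection{Seifert forms and signatures}
The \emph{Seifert forms} on $H_1(F)$ are $\theta^\pm(x,y)=\lk(x^\pm,y)$, where $x^+$ and $x^-$ are the push-offs of $x$ to the two sides of $F$. Since $\lk(y^\mp,x)=\lk(y,x^\pm)$, equation \eqref{eq:lk} gives
\begin{equation}\label{eq:transpose}
\theta^\pm(x,y)-\theta^\mp(y,x)=p_*y\cdot p_*x.
\end{equation}
Let $V^\pm$ be the matrices of $\theta^\pm$ in a basis of $H_1(F)$. For a real square matrix $V$ and a unit complex number $\om\neq1$, write $V_\om=(1-\om)V+(1-\bar\om)V^\tr$. The invariants of \cite{BCG20} are
\[
\widehat\si^\pm_\om(K,F)=\sig V^\pm_\om,\qquad
\na^\pm_{K,F}(t)=\det\big(t^{1/2}V^\pm-t^{-1/2}(V^\pm)^\tr\big).
\]
By \eqref{eq:transpose}, the matrices $V^+$ and $V^-$ have the same symmetrization. Its signature is denoted $\si(K,F)$, and it equals $\widehat\si^\pm_{-1}(K,F)$.

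Since $V_\om=(\bar\om-1)(\om V-V^\tr)$, the matrix $V^\pm_\om$ is non-singular exactly when $\na^\pm_{K,F}(\om)\ne0$. Suppose that $V$ has size $n$, that its bilinear form vanishes on a subspace of dimension $m$, and that $V_\om$ is non-singular. A definite subspace for $V_\om$ meets the complexification of that subspace trivially, so it has dimension at most $n-m$. Hence
\begin{equation}\label{eq:algebra}
|\sig V_\om|\le n-2m.
\end{equation}

\section{Signatures and slice surfaces}\label{sec:main}
In this section, we find a large subspace on which both Seifert forms vanish, and we deduce Theorems \ref{thm:main} and \ref{thm:FM} from it. Throughout, $F$ is a Seifert surface of genus $g$ for $K$, and $S$ is a slice surface of genus $k$ in $X=W\times I$.

\subsection{Isotropic subspaces}
We begin with the analogue of the fact that cycles in $S^3$ bounding disjoint chains in $D^4$ do not link (cf.\ \cite[Lemma 2.3]{BCG20}).

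\begin{lemma}\label{lem:link}
Suppose $1$-cycles $a,b$ in the interior of $\Si\times I$ bound rational $2$-chains $A,B$ in $X$ with disjoint supports, and $A$ misses $W\times\{1\}$. Then $\lk(a,b)=0$.
\end{lemma}

\begin{proof}
Let $Z$ be the union of $W\times\{1\}$ and the support of $B$. Then $A$ is a cycle modulo the boundary in the manifold $X\sm Z$. Its Poincar\'e dual has compact support, and so it defines a class $\alpha\in H^2(X,Z;\QQ)$, which is dual to $a$ along $\partial X$. Thus $\lk(a,b)=\pm\alpha(C)$, where $C$ is as in the definition of $\lk$. But the class $[C]=[C-B]\in H_2(X,Z;\QQ)$ comes from $H_2(X,W\times\{1\};\QQ)=0$.
\end{proof}

By \cite[\S9.3]{FQ90}, a locally flat proper surface in a $4$-manifold has a normal vector bundle, extending a given one along its boundary. For $S$ this bundle is trivial, because it is orientable and $\partial S\neq\varnothing$. Thus $S$ has a neighborhood $N=S\times D^2$ with $N\cap\partial X=K\times D^2$, such that for $s\in K$ the surface $F$ meets $\{s\}\times D^2$ in a radius, with endpoint $r(s)\in S^1$. Set
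\[
E=X\sm(S\times\Int D^2),\qquad Y=E\cap\partial X.
\]
Then $E$ is a compact oriented topological $4$-manifold with $\partial E=Y\cup(S\times S^1)$. We identify $F$ with $F\cap Y$.

\begin{lemma}\label{lem:map}
If $d(F,S)=0$, there are a continuous map $f\colon E\to S^1$ and an open arc $J_0\subset S^1$ such that $f^{-1}(J_0)\cap\partial E$ is a product $G\times J_0$ on which $f$ is the projection. Here $G$ is the union of $F$ and a parallel copy of $S$, and $G\times J_0$ meets $Y$ in a bicollar $F\times J_0$ of $F$ lying in the interior of $\Si\times I$.
\end{lemma}

\begin{proof}
Put $f(s,z)=z/r(s)$ on the torus $K\times S^1$, and let $J_0$ be a small arc about $1$. Extend $f$ as the projection over a bicollar $F\times J_0$, and map the rest of $Y$ to $S^1\sm J_0$ by the Tietze theorem. This map represents the class in $H^1(Y)$ dual to $\pm[F]$.

A $3$-chain with boundary $F\cup-S$ gives an element of
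\[
H_3(X,\partial X\cup N)\cong H_3(E,\partial E)\cong H^1(E).
\]
The boundary of the chain modulo $N$ is $F$, so this element restricts on $Y$ to the dual of $\pm[F]$. Since $H^1(\,\cdot\,)=[\,\cdot\,,S^1]$, it follows that $f$ extends over $E$.

On $S\times S^1$, the maps $f(s,z)$ and $f(s,1)z$ agree along $(S\times\{1\})\cup(K\times S^1)$. This set is connected and carries the fundamental group, so the quotient of the two maps has a logarithm vanishing on it. After a homotopy fixed on $Y$, we may therefore assume that $f(s,z)=f(s,1)z$ on $S\times S^1$. The level sets of $f$ in $S\times S^1$ are now parallel copies of $S$.
\end{proof}

The next proposition is the heart of the proof.

\begin{proposition}\label{prop:isotropic}
If $d(F,S)=0$, then $\theta^+$ and $\theta^-$ vanish on a common subspace of $H_1(F;\QQ)$ of dimension at least $g-k$.
\end{proposition}

\begin{proof}
Take $f$ as in Lemma \ref{lem:map}. For a nonempty open arc $J\subset J_0$, the set $E_J=f^{-1}(J)$ is open in $E$. It is thus an oriented $4$-manifold with boundary $G\times J$, and it misses $W\times\{1\}$. Define
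\[
U_J=\ker\big(H_1(F;\QQ)=H_1(F\times J;\QQ)\longrightarrow H_1(E_J;\QQ)\big).
\]

The map $f\colon E_J\to J$ is proper, so a generator of $H^1_c(J)$ pulls back to a class in $H^1_c(E_J)\cong H_3(E_J,G\times J)$. As $f$ is the projection on $G\times J$, the boundary of this class is $\pm[G]$. Hence $G$ is null-homologous in $E_J$, and the cup product vanishes on the image of $H^1(E_J;\QQ)\to H^1(G;\QQ)$. The cup product on $G$ is non-singular and $G$ has genus $g+k$, so this map has rank at most $g+k$. The same is true of the dual map $H_1(G;\QQ)\to H_1(E_J;\QQ)$, and therefore
\[
\dim U_J\ge 2g-(g+k)=g-k.
\]

Now choose $J$ with $\dim U_J$ minimal, and let $J',J''\subset J$ be disjoint open arcs. Both $U_{J'}$ and $U_{J''}$ are contained in $U_J$, so both equal $U_J$. Given $x,y\in U_J$, represent $x$ by a cycle $a$ in $F\times J'$ and $y$ by a cycle $b$ in $F\times J''$. They bound rational chains in the disjoint sets $E_{J'}$ and $E_{J''}$, so $\lk(a,b)=0$ by Lemma \ref{lem:link}. This linking number is $\theta^+(x,y)$ or $\theta^-(x,y)$, according to the order of $J'$ and $J''$ in $J$. Exchanging the two arcs gives the other one.
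\end{proof}

\subsection{Slice disks}
For a disk, the hypothesis of Proposition \ref{prop:isotropic} can always be arranged by changing $W$.

\begin{lemma}\label{lem:disk}
If $K$ is topologically slice, then it has a slice disk $D$ with $d(F,D)=0$.
\end{lemma}

\begin{proof}
Start with a slice disk in $W\times I$, and let $\widetilde W$ be the cover of $W$ corresponding to the image of $\pi_1(\Si)$. Then $\Si$ lifts to a boundary component of $\widetilde W$, still called $\Si$, with $\pi_1(\Si)\to\pi_1(\widetilde W)$ onto. The disk lifts to a locally flat disk $D\subset\widetilde W\times I$ with boundary $K\subset\Si\times I$. Project $F\cup-D$ to $\widetilde W$ and push it off $\Si$, obtaining a $2$-cycle $z$. Every loop in $\widetilde W$ is homotopic into $\Si$, so it has intersection number zero with $z$.

Choose a compact connected $3$-dimensional submanifold $W_0\subset\widetilde W$ containing a neighborhood of $\Si$, of $z$, and of the projection of $D$. Cap its boundary components other than $\Si$ with handlebodies, and call the result $W'$. Then $D$ is a slice disk in $W'\times I$. Every loop in $W'$ is homotopic into $W_0$, so it too has intersection number zero with $z$. In other words, the Poincar\'e dual of $[z]$ lies in the kernel of $H^1(W',\Si)\to H^1(W')$. This kernel is trivial because $\Si$ is connected. Thus $d(F,D)=[z]=0$ in $H_2(W')$.
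\end{proof}

\subsection{Slice obstructions and genus bounds}
We can now prove the corrected form of \cite[Theorem 2.5]{BCG20}.

\begin{theorem}\label{thm:main}
Let $K\subset\Si\times I$ be a knot with Seifert surface $F$ and locally flat slice surface $S\subset W\times I$. Let $\om\neq1$ be a unit complex number with $\na^\pm_{K,F}(\om)\ne0$.
\begin{enumerate}
\item[(i)] If $d(F,S)=0$, then $|\widehat\si^\pm_\om(K,F)|\le 2g(S)$.
\item[(ii)] If $K$ is topologically slice, then $\widehat\si^\pm_\om(K,F)=0$.
\item[(iii)] In all cases, $|\widehat\si^\pm_\om(K,F)|\le 2g(S)+g(\Si)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Proposition \ref{prop:isotropic} and \eqref{eq:algebra}, and part (ii) follows from (i) and Lemma \ref{lem:disk}.

For (iii), we cancel the difference class against its negative. Rescaling $I$, place a copy of $(F,S)$ in $W\times[\frac12,1]$, and place a copy with reversed orientations in $W\times[0,\frac12]$. A band sum as in Subsection \ref{subsec:surfaces} gives a Seifert surface $F'$ of genus $2g$ and a slice surface $S'$ of genus $2k$, with $d(F',S')=d(F,S)-d(F,S)=0$. By Proposition \ref{prop:isotropic}, both Seifert forms of $F'$ vanish on a subspace
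\[
U\subset H_1(F';\QQ)=H_1(F;\QQ)\oplus H_1(F;\QQ),\qquad \dim U\ge 2g-2k.
\]
Equation \eqref{eq:transpose} for $F'$ shows that the intersection form of $\Si$ vanishes on $\{p_*x+p_*y\mid (x,y)\in U\}$. So this space lies in a Lagrangian subspace $\Lambda\subset H_1(\Si;\QQ)$. Let $U_0$ consist of the pairs $(x,y)\in U$ with $p_*x\in\Lambda$. It has codimension at most $g(\Si)$ in $U$, and its elements also satisfy $p_*y\in\Lambda$.

Take $(x,y),(x',y')\in U_0$. A linking number between cycles on different copies of $F$ is either zero or the intersection number of their projections, and the latter vanishes for classes in $\Lambda$. The Seifert forms of $F'$ on these two elements therefore give
\[
0=\theta^\pm(x,x')+\theta^\mp(y,y')=\theta^\pm(x,x')+\theta^\pm(y',y),
\]
where the second equality is \eqref{eq:transpose}. Thus $V^\pm\oplus(V^\pm)^\tr$ vanishes on $U_0$. The associated Hermitian matrix is the block sum of $V^\pm_\om$ and its complex conjugate, which is non-singular of signature $2\widehat\si^\pm_\om(K,F)$. By \eqref{eq:algebra},
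\[
2|\widehat\si^\pm_\om(K,F)|\le 4g-2\big(2g-2k-g(\Si)\big)=4k+2g(\Si).\qedhere
\]
\end{proof}

The Fox--Milnor condition \cite[Theorem 2.8]{BCG20} follows by the usual determinant calculation.

\begin{theorem}\label{thm:FM}
If $K\subset\Si\times I$ is topologically slice and $F$ is any Seifert surface for $K$, then $\na^\pm_{K,F}(t)=f^\pm(t)f^\pm(t^{-1})$ for some $f^\pm(t)\in\ZZ[t]$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:disk} and Proposition \ref{prop:isotropic}, the forms $\theta^\pm$ vanish on a $g$-dimensional subspace of $H_1(F;\QQ)$. Its integral points form a rank $g$ summand of $H_1(F)$. Fixing the sign, we can thus choose a basis in which
$V^\pm=\left[\begin{smallmatrix}0&Q\\ R&*\end{smallmatrix}\right]$
with integral $g\times g$ blocks. Then
\[
\na^\pm_{K,F}(t)=(-1)^g\det(t^{1/2}Q-t^{-1/2}R^\tr)\det(t^{1/2}R-t^{-1/2}Q^\tr)
=\det(tQ-R^\tr)\det(t^{-1}Q-R^\tr).\qedhere
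\]
\end{proof}

\section{Knots of slice genus one with large signature}\label{sec:example}
In this section, we show that \eqref{eq:bound} fails in general, and that $g(\Si)$ in Theorem \ref{thm:main}(iii) cannot be replaced by $c\,g(\Si)$ for any $c<1$. We use the known fact that two spanning surfaces of one knot can have very different signatures \cite[\S3]{BK21}. Our second surface is made by tubing, as in \cite[\S4.3]{BCG20}.

\subsection{Two Seifert surfaces for one knot}
For an oriented surface $F$ in a thickened surface, write $q_F(x,y)=\theta^+(x,y)+\theta^+(y,x)$. This form does not depend on the orientation of $F$, since $\theta^+$ and $\theta^-$ have the same symmetrization.

\begin{lemma}\label{lem:two}
Let $T$ be a closed oriented surface of genus $h\geq 1$. Some knot in $T\times I$ has Seifert surfaces $F_0$ and $F_1$ such that $q_{F_0}$ and $q_{F_1}$ are non-singular, with signatures $2h$ and $0$ respectively.
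\end{lemma}

\begin{proof}
For a subsurface of a level $T\times\{s\}$, the positive push-off lies entirely above or entirely below the surface. By \eqref{eq:lk}, the form $\theta^+$ is then skew-symmetric or zero, so $q=0$.

Remove an open disk from $T\times\{\frac12\}$, and view what remains as a disk with $2h$ thin bands. Insert one full twist in each band to obtain $F_0$. Its boundary is a knot, and $p_*\colon H_1(F_0)\to H_1(T)$ is an isomorphism. In the basis given by the bands, each twist changes one diagonal entry of $V^+$ by $\pm1$ and changes nothing else. Choose the twists so that every sign is $+$. Then $q_{F_0}$ has matrix $2I_{2h}$, where $I_{2h}$ is the identity matrix.

Form $F_1$ by joining the disk of $F_0$ to $T\times\{\frac14\}$ with a vertical tube. Then $F_1$ is orientable, $\partial F_1=\partial F_0$, and $H_1(F_1)=H_1(F_0)\oplus H_1(T)$. Since $F_0$ lies above $T\times\{\frac14\}$, we have $q_{F_1}(x,c)=c\cdot p_*x$ for $x\in H_1(F_0)$ and $c\in H_1(T)$. So $q_{F_1}$ has matrix
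\[
\begin{bmatrix}2I_{2h}&P\\ P^\tr&0\end{bmatrix},
\]
where $P$ is a matrix for the intersection form of $T$. As $P$ is invertible, this form is non-singular. It vanishes on a half-dimensional subspace, so its signature is zero.
\end{proof}

\subsection{The counterexamples}
We now join the knot of Lemma \ref{lem:two} to its reversed mirror image, using $F_0$ on one side and $F_1$ on the other.

\begin{theorem}\label{thm:example}
For every $h\ge1$, there is a knot $K\subset\Si\times I$ with a Seifert surface $F$ and a smooth slice surface $S$ such that
\[
g(S)=1,\qquad \na^\pm_{K,F}(-1)\neq0,\qquad |\si(K,F)|=g(\Si)=2h.
\]
In particular, \eqref{eq:bound} fails at $\om=-1$ when $h\ge2$.
\end{theorem}

\begin{proof}
Take $F_0,F_1\subset T\times I$ from Lemma \ref{lem:two}. Each is a surface with boundary, so an ambient isotopy shrinks it to a thin neighborhood of a graph. After moving the two surfaces separately in this way, the projection of $F_i$ misses a disk $D_i\subset T$. The knots $L_i=\partial F_i$ may now differ, but they are isotopic in $T\times I$.

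Let $W$ be the oriented $3$-manifold obtained from $T\times[0,1]$ by attaching a $1$-handle along $D_0\times\{0\}$ and $D_1\times\{1\}$. Its boundary $\Si$ is the connected sum of $-T$ and $T$, and has genus $2h$. For $i=0,1$, place $F_i$ in
\[
\big((T\sm D_i)\times\{i\}\big)\times I\subset\Si\times I.
\]
The trace of an isotopy from $L_0$ to $L_1$ is a smooth properly embedded annulus
\[
A\subset (T\times[0,1])\times I\subset W\times I,\qquad \partial A=L_0\sqcup L_1.
\]
Orient $A$, and orient $F_0$ and $F_1$ so that $F_0\sqcup F_1$ has the same oriented boundary. A band sum along a band $\beta$ from $L_0$ to $L_1$ gives a knot $K$, a Seifert surface $F=F_0\cup\beta\cup F_1$, and a smooth slice surface $S\cong A\cup\beta$. The surface $S$ is orientable, with one boundary component and Euler characteristic $-1$, so $g(S)=1$.

We have $H_1(F)=H_1(F_0)\oplus H_1(F_1)$. Linking numbers are signed counts of crossings, and $F_0$ and $F_1$ have disjoint projections to $\Si$. Hence $q_F=(\pm q_{F_0})\oplus(\pm q_{F_1})$, where the signs compare the orientation of $\Si$ with those of the two copies of $T$. By Lemma \ref{lem:two}, this form is non-singular of signature $\pm2h$. Finally, $|\na^\pm_{K,F}(-1)|=|\det q_F|\neq0$.
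\end{proof}

\begin{remark}
Since $F_1$ differs from $F_0$ by a copy of $T$, these examples have $d(F,S)=\pm[T]$, a generator of $H_2(W)\cong\ZZ$. By Theorem \ref{thm:main}(ii) the knots are not topologically slice, so their smooth and topological slice genera both equal one.
\end{remark}

\section{Applications}\label{sec:app}
One motivation for \cite{BCG20} was the question of Dye, Kaestner, and Kauffman \cite{DKK17} whether a classical knot can have smaller slice genus when regarded as a virtual knot. The signature bound used there to study this question is valid without any homological hypothesis.

\begin{corollary}
Let $K$ be a classical knot with Alexander polynomial $\Delta_K$ and Tristram--Levine signatures $\si_\om(K)$. If some representative of $K$ as a virtual knot has a locally flat slice surface of genus $k$, then $|\si_\om(K)|\le2k$ for every unit complex number $\om\neq1$ with $\Delta_K(\om)\neq0$.
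\end{corollary}

\begin{proof}
Any two representatives of a virtual knot are concordant \cite[\S2.2]{BN17}, so the representative in $S^2\times I$ also has a slice surface of genus $k$. For this representative, $V^\pm$ are a classical Seifert matrix and its transpose. Apply Theorem \ref{thm:main}(iii) with $g(\Si)=0$.
\end{proof}

Likewise, Theorems \ref{thm:main}(ii) and \ref{thm:FM} justify the use of signatures and directed Alexander polynomials in \cite{BCG20} to show that knots are not slice. On the other hand, when a non-classical knot is assigned slice genus two in \cite[Table 2]{BCG20} on the strength of its signature alone, the lower bound needs a separate argument. We do not claim that any of those values is incorrect.

\begin{thebibliography}{BCG20}

\bibitem[BCG20]{BCG20} H. U. Boden, M. Chrisman, and R. Gaudreau, \emph{Signature and concordance of virtual knots}, Indiana Univ. Math. J. \textbf{69} (2020), 2395--2459; arXiv:1708.08090.

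\bibitem[BK21]{BK21} H. U. Boden and H. Karimi, \emph{Concordance invariants of null-homologous knots in thickened surfaces}, arXiv:2111.07409.

\bibitem[BN17]{BN17} H. U. Boden and M. Nagel, \emph{Concordance group of virtual knots}, Proc. Amer. Math. Soc. \textbf{145} (2017), 5451--5461; arXiv:1606.06404.

\bibitem[CM21]{CM21} M. Chrisman and S. Mukherjee, \emph{Algebraic concordance order of almost classical knots}, arXiv:2107.09653.

\bibitem[CT07]{CT07} D. Cimasoni and V. Turaev, \emph{A generalization of several classical invariants of links}, Osaka J. Math. \textbf{44} (2007), 531--561.

\bibitem[DKK17]{DKK17} H. A. Dye, A. Kaestner, and L. H. Kauffman, \emph{Khovanov homology, Lee homology and a Rasmussen invariant for virtual knots}, J. Knot Theory Ramifications \textbf{26} (2017), 1741001.

\bibitem[FM66]{FM66} R. H. Fox and J. W. Milnor, \emph{Singularities of $2$-spheres in $4$-space and cobordism of knots}, Osaka J. Math. \textbf{3} (1966), 257--267.

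\bibitem[FQ90]{FQ90} M. H. Freedman and F. Quinn, \emph{Topology of $4$-manifolds}, Princeton Mathematical Series 39, Princeton University Press, 1990.

\bibitem[Le69]{Le69} J. Levine, \emph{Knot cobordism groups in codimension two}, Comment. Math. Helv. \textbf{44} (1969), 229--244.

\bibitem[Li97]{Li97} W. B. R. Lickorish, \emph{An introduction to knot theory}, Graduate Texts in Mathematics 175, Springer, 1997.

\bibitem[Mu65]{Mu65} K. Murasugi, \emph{On a certain numerical invariant of link types}, Trans. Amer. Math. Soc. \textbf{117} (1965), 387--422.

\bibitem[Ta79]{Ta79} L. R. Taylor, \emph{On the genera of knots}, Topology of low-dimensional manifolds, Lecture Notes in Math. 722, Springer, 1979, 144--154.

\bibitem[Th52]{Th52} R. Thom, \emph{Espaces fibr\'es en sph\`eres et carr\'es de Steenrod}, Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{69} (1952), 109--182.

\bibitem[Tr69]{Tr69} A. G. Tristram, \emph{Some cobordism invariants for links}, Proc. Cambridge Philos. Soc. \textbf{66} (1969), 251--264.

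\bibitem[Tu08]{Tu08} V. Turaev, \emph{Cobordism of knots on surfaces}, J. Topol. \textbf{1} (2008), 285--305.

\end{thebibliography}

\end{document}
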